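\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{On direct decompositions of the group generated by the unipotent units of an integral group ring}
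\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $\U^+(G)$ the group generated by the unipotent units of $\Z G$. Janssens and Margolis proposed to read a conjecture of Jespers and Sun as the assertion that $\U^+(G)$ is indecomposable. We decide this assertion for every finite group. The group $\U^+(G)$ is a direct product of two infinite groups if and only if $G\cong (C_4\rtimes C_{2^k})\times A$, where $A$ is abelian of odd order and either $k=2$ and $2$ has even order modulo $|A|$, or $k\in\{3,4\}$ and $2$ has odd order modulo $|A|$. Along the way we find all central idempotents of $\Q G$ which send every nilpotent element of $\Z G$ into $\Z G$.

The Jespers--Sun conjecture concerns the special case in which all central idempotents do so. Its remaining open case follows, and so does the failure of the Multiplicative Jordan Decomposition for $C_{17}\rtimes C_8$.
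\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unit group of an order in a semisimple $\Q$-algebra agrees, up to commensurability, with a direct product having one factor for each simple component. It is much harder to say when an actual product occurs. For unit groups this was studied by Kleinert and del R\'io \cite{KdR}. For unipotent units of the integral group ring of a finite group $G$ the question arose from the Jordan decomposition. One says that $G$ has the \emph{Multiplicative Jordan Decomposition} if the semisimple and unipotent parts of each unit of $\Z G$ lie in $\Z G$. Hales, Passi and Wilson \cite{HPW} showed that such a group has the \emph{Nilpotent Decomposition} (ND): one has $ne\in\Z G$ for all nilpotent $n\in\Z G$ and all central idempotents $e\in\Q G$.

Write
\[\Q G=M_{d_1}(D_1)\oplus\dots\oplus M_{d_r}(D_r)\]
with division algebras $D_i$, and call the summands with $d_i\ge2$ the \emph{matrix components}. Only these contain non-zero nilpotent elements. So ND holds trivially if there is at most one of them.

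\begin{conjecture}[{Jespers--Sun \cite[Conjecture 1]{JS}}]\label{conj}
If $G$ has ND, then $\Q G$ has at most one matrix component.
\end{conjecture}

Janssens and Margolis \cite{JM} found the counterexample $C_4\rtimes C_8$. They showed that any further counterexample is a group $C_p\rtimes C_{q^k}$ with a non-trivial, non-faithful action, and left this family open. They also pointed to the statement behind the conjecture. Let $\U^+(G)$ be the group generated by the unipotent units of $\Z G$. Property ND says that $\U^+(G)$ is the direct product of its projections to the matrix components. The expectation put forward in \cite{JM} is that $\U^+(G)$ is indecomposable.

This asks for considerably more than Conjecture~\ref{conj}. To disprove ND it is enough to find one bad idempotent, and for most groups an idempotent attached to a normal subgroup will do. The work in \cite{JS,JM} is therefore confined to the narrow class of groups with the SN property of Liu and Passman \cite{LP}. Indecomposability requires that \emph{every} division of the matrix components into two parts be excluded, and this is a problem for all finite groups. Moreover, a direct factor need not a priori be a projection, since it could be twisted by central roots of unity.

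\subsection*{The indecomposability theorem}
For $k\ge1$ set
\[X_k=\gen{a,b\mid a^4=b^{2^k}=1,\ a^b=a^{-1}}\cong C_4\rtimes C_{2^k}.\]
Our main result is the following.

\begin{maintheorem}\label{thA}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item $\U^+(G)$ is a direct product of two infinite subgroups.
\item There is a central idempotent $e\in\Q G$, non-zero in some matrix component and zero in another, such that $ne\in\Z G$ for every nilpotent $n\in\Z G$.
\item $G\cong X_k\times A$ with $A$ abelian of odd order, and either
\begin{itemize}
\item[(i)] $k=2$ and the multiplicative order of $2$ modulo $|A|$ is even, or
\item[(ii)] $k\in\{3,4\}$ and the multiplicative order of $2$ modulo $|A|$ is odd.
\end{itemize}
\end{enumerate}
In that case $e$ separates the matrix components of $\Q[(X_k/\gen{b^2})\times A]=\Q[D_8\times A]$ from the remaining ones.
\end{maintheorem}

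So the expectation is correct for all non-nilpotent groups and all groups of odd order, but there are infinitely many exceptions. Of these only $X_3$ was known. Finite direct factors of $\U^+(G)$ are central, and we obtain:

\begin{maincorollary}\label{corB}
If $\ZZ(G)\cap G'=1$, then $\U^+(G)$ has no non-trivial direct decomposition.
\end{maincorollary}

\subsection*{Nilpotent and Jordan decomposition}
Theorem~\ref{thA} contains the classification of the groups with ND, with no family left out. This answers the closing question of \cite{JM}.

\begin{maincorollary}\label{corC}
A finite group $G$ has ND if and only if $\Q G$ has at most one matrix component or $G\cong C_4\rtimes C_8$. In particular, $C_{17}\rtimes C_8$, with the action by inversion, does not have the Multiplicative Jordan Decomposition.
\end{maincorollary}

\subsection*{The method}
We do not use the classification of groups with SN. Instead we view $e$ as a colouring of the matrix components with two colours and find rules which force two components to have the same colour. These are proved in Section~\ref{sec2}, where we also remove the twist by roots of unity. The two main rules say that the colouring passes to all sections of $G$, and that it is constant on characters sharing a non-linear Brauer constituent. The non-nilpotent groups are then treated uniformly in Section~\ref{sec3}. Section~\ref{sec4} deals with $p$-groups and Section~\ref{sec5} finishes the proof.

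Two ingredients come from earlier work. The elements $(1-h)g\wt H$ were used as test elements in \cite{LP}. The device of dividing the sum of two orthogonal nilpotent elements by $p$ appears in \cite{Liu} and \cite{JM}.

\medskip
\noindent\underline{\it Conventions and Notations.} All groups other than groups of units are finite. An irreducible complex character is a \emph{matrix character} if it belongs to a matrix component of $\Q G$. The \emph{image} of a character $\chi$ is $G/\ker\chi$. For $H\le G$ we put $\wt H=\sum_{h\in H}h$ and $\wh H=\wt H/|H|$, and $H^G$ is the normal closure. We write $\ZZ(G)$, $G'$ and $\Phi(G)$ for the center, the derived subgroup and the Frattini subgroup, and $\Z_p$ for the $p$-adic integers. Elements of a group ring are also regarded as functions on the group.

\section{Splitting idempotents}\label{sec2}

In this section we attach a central idempotent to a direct decomposition of $\U^+(G)$ and derive the restrictions on it which hold for all groups.

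\begin{definition}
Let $e\in\Q G$ be a central idempotent. The \emph{colour} of a matrix character $\chi$ is $\chi(e)/\chi(1)\in\{0,1\}$, and $e$ is \emph{proper} if both colours occur. We call $e$
\begin{itemize}
\item[(i)] \emph{splitting} if $ne\in\Z G$ for all nilpotent $n\in\Z G$;
\item[(ii)] \emph{almost splitting} if for each nilpotent $n\in\Z G$ there is a central unit $\zeta\in\Q G$ of finite order such that $\zeta(1+ne)$ is a unit of $\Z G$ of augmentation $1$.
\end{itemize}
\end{definition}

Since $(1+ne)(1+n(1-e))=1+n$, both properties pass from $e$ to $1-e$. Galois conjugate characters have the same colour.

\subsection{From direct factors to idempotents}

\begin{proposition}\label{prop:factor}
If $\U^+(G)$ is a direct product of two infinite subgroups, then $\Q G$ contains a proper almost splitting idempotent. Every finite normal subgroup of $\U^+(G)$ lies in $\ZZ(G)\cap G'$.
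\end{proposition}

\begin{proof}
The group $\U^+(G)$ projects trivially to each simple component which is a division algebra. Its projection to a matrix component $M_d(D)$ contains the elementary matrices with entries in some full lattice of $D$. It is therefore Zariski dense in $\mathrm{SL}_d(D)$, regarded as an algebraic group over $\Q$. This group is almost $\Q$-simple (see \cite[Chapter 2]{PR}). Hence a normal subgroup of $\U^+(G)$ has a projection which is either dense or consists of central roots of unity.

A finite normal subgroup thus consists of central torsion units. These lie in $\ZZ(G)$ by the Berman--Higman theorem \cite[Proposition 1.5.1]{JdR}, and in $G'$ because they map trivially to $\Q[G/G']$.

Let $\U^+(G)=\Gamma_0\times\Gamma_1$ with infinite factors. In each matrix component exactly one factor has a dense projection. Let $e$ be the sum of the identities of the components where this factor is $\Gamma_1$. Then $e$ is proper. Given a nilpotent $n$, write $1+n=u_0u_1$ with $u_i\in\Gamma_i$. The element $\zeta=u_1(1-e)+u_0^{-1}e$ is central of finite order, and $\zeta(1+ne)=u_1$.
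\end{proof}

\begin{lemma}\label{lem:untwist}
Let $e$ be almost splitting and $n\in\Z G$ nilpotent.
\begin{itemize}
\item[(a)] $(ny-yn)e\in\Z G$ for all $y\in\Z G$.
\item[(b)] If $(1-x)ne$ or $ne(1-x)$ lies in $\Z G$ for some $1\ne x\in G$, then $ne\in\Z G$.
\item[(c)] If $G$ is nilpotent, then $e$ is splitting.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=\zeta(1+ne)$ be as in the definition.

(a) We have $(ny-yn)e=(1+n)u^{-1}(uy-yu)$.

(b) Put $\eta=\zeta^{-1}=(1+ne)u^{-1}=u^{-1}(1+ne)$ and write $\eta=\sum\eta_gg$. It suffices to show that $\eta\in\Z G$. By assumption $(1-x)\eta$ is a non-zero element of $\Z G$. Since $\eta$ is central of finite order, $\eta^{-1}=\sum\eta_gg^{-1}$, and so $\sum\eta_g^2=1$. The element $\eta-u^{-1}=neu^{-1}$ is nilpotent, so all characters vanish on it. Hence $\eta$ and $u^{-1}$ have the same coefficient sum over each conjugacy class. In particular $\sum\eta_g=1$, and $m_g=|g^G|\eta_g$ is an integer.

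Suppose that $\eta\notin\Z G$. Then no central element lies in the support of $\eta$. The class of $g$ contributes $|m_g\eta_g|$ to $\sum\eta_g^2$. If $|\eta_g|>1/2$, then $|m_g|\ge2$ and this contribution exceeds $1$. So $|\eta_g|\le1/2$ for all $g$. As some difference $\eta_g-\eta_{x^{-1}g}$ is a non-zero integer, both $1/2$ and $-1/2$ occur as coefficients. Each occurs on a class of even size. These two classes must then have size $2$ and fill the support. This gives $\sum\eta_g=0$, a contradiction.

(c) Let $p$ divide $|G|$ and let $z\in\ZZ(G)$ have order $p$. Multiplying $n$ by an integer prime to $p$, we may assume that $ne\in\Z[1/p]G$. Then $(1-z)^jne\in\Z G$ for large $j$. Each $(1-z)^jn$ is nilpotent, so (b) and descending induction on $j$ give $ne\in\Z G$. Thus no prime divides the denominators of the original element $ne$.
\end{proof}

\subsection{Comparing colours}
For a non-normal subgroup $H$ let $\Irr(G,H)$ be the set of irreducible constituents of $1_H^G$ whose kernel does not contain $H$. This set is non-empty. It consists of matrix characters, because $\wh H$ gives a non-trivial idempotent in their components.

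\begin{lemma}\label{lem:root}
Let $e$ be almost splitting and $H$ a non-normal subgroup. Then all characters in $\Irr(G,H)$ have the same colour, which we call the colour of $H$.
\end{lemma}

\begin{proof}
Identify $\Z G\wt H$ with the permutation lattice $\Z[G/H]$, in which the cosets are orthonormal. Let $h\in H$ and $g\in G$ with $h^g\notin H$. The element $n=(1-h)g\wt H$ has square zero and is a difference of two cosets. By Lemma~\ref{lem:untwist}(b), $ne$ and $n(1-e)$ lie in $\Z[G/H]$. They are orthogonal and have augmentation $0$, and $n$ has squared length $2$. So one of them vanishes.

Hence each vector $H-h^gH$ is fixed or annihilated by $e$. No two of these vectors are orthogonal, so the same alternative holds for all of them. They generate the kernel of $\Q[G/H]\to\Q[G/H^G]$ as a $\Q G$-module, and the constituents of this kernel form $\Irr(G,H)$.
\end{proof}

The next lemma lets us work $p$-adically without computing Schur indices.

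\begin{lemma}\label{lem:local}
Let $n\in\Z_pG$ satisfy $n^2=0$ and lie in the $\Q_p$-span of the matrix components of $\Q G$. If $e$ is almost splitting, then $(ny-yn)e\in\Z_pG$ for all $y\in\Z_pG$. If $e$ is splitting, then $ne\in\Z_pG$.
\end{lemma}

\begin{proof}
Let $M_d(D)$ be a matrix component with center $F$ and let $v$ be a place of $F$ above $p$. Write $D\otimes_FF_v=M_m(D_v)$ with a division algebra $D_v$. Then $n$ gives a square-zero endomorphism of $D_v^{dm}$, of some rank $r\le dm/2$. In a suitable basis it sends the vector with index $j+\lceil dm/2\rceil$ to the one with index $j$, for $j\le r$, and annihilates the other basis vectors. Since $\lceil dm/2\rceil\ge m$, this matrix is strictly upper triangular in $M_d(D\otimes_FF_v)$.

So $n=w^{-1}tw$, where $w$ is a unit of $\Q_pG$ and $t$ is strictly upper triangular in each summand $M_{d_i}(D_i)\otimes\Q_p$. Approximating $w$ and $t$ by rational elements, we see that $n$ is a limit of nilpotent elements of $\Q G\cap\Z_pG$. Each of these has a multiple in $\Z G$ by an integer prime to $p$. The claims follow by continuity, the first from Lemma~\ref{lem:untwist}(a).
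\end{proof}

\begin{proposition}\label{prop:brauer}
Let $e$ be almost splitting. If two matrix characters have a common irreducible $p$-Brauer constituent $\varphi$ with $\varphi(1)>1$, then they have the same colour.
\end{proposition}

\begin{proof}
Put $\Lambda=\Z_pG$. As $\varphi(1)>1$, there are orthogonal conjugate primitive idempotents $\iota,\iota'\in\Lambda$ belonging to the Galois class of $\varphi$. Choose $\theta\in\iota\Lambda\iota'$ and $\theta'\in\iota'\Lambda\iota$ with $\theta\theta'=\iota$. Let $B=\iota\Lambda\iota$ and let $I$ be the ideal of elements of $B$ which lie in the span of the matrix components.

For $x\in I$ the element $n=x\theta$ has square zero and equals $\iota n-n\iota$. By Lemma~\ref{lem:local}, $xe=ne\theta'\in\Lambda$. Hence $I=Ie\oplus I(1-e)$. Neither of the two characters vanishes on $\iota$. If their colours differ, both summands are therefore non-zero.

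But $B/I$ is torsion-free, so $I/pI$ is an ideal of $B/pB$. The algebra $B/pB$ is local and symmetric, so it has a simple socle. It contains no direct sum of two non-zero ideals.
\end{proof}

\begin{proposition}\label{prop:sections}
Let $e$ be splitting.
\begin{itemize}
\item[(a)] The image of $e$ in $\Q[G/N]$ is splitting for every $N\unlhd G$.
\item[(b)] Let $\psi$ be a matrix character of $K\le G$. Then the constituents of $\psi^G$ are matrix characters of one colour. Giving this colour to $\psi$ defines a splitting idempotent of $\Q K$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $n\in\Z G$ is nilpotent modulo $N$, then $\wt Nn$ is nilpotent. So $\wt Nne\in\Z G$, which is the claim.

(b) Choose a nilpotent $n\in\Z K$ in the component of $\psi$ whose coefficients have greatest common divisor $1$. It acts non-trivially in each constituent of $\psi^G$, so these are matrix characters. Let $e_K$ be the restriction of the class function $e$ to $K$. It is central in $\Q K$ and acts in the representation $\psi$ as the scalar
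\[t=\frac{\psi(e_K)}{\psi(1)}=\frac{\psi^G(e)}{\psi^G(1)}\in[0,1]\cap\Q .\]
The restriction of $ne$ to $K$ is $ne_K=tn$. Hence $t$ is an integer, which means that all constituents of $\psi^G$ have colour $t$. Finally, $n'e_K\in\Z K$ for every nilpotent $n'\in\Z K$, again by restricting $n'e$.
\end{proof}

From now on, sections of $G$ carry the colouring given by Proposition~\ref{prop:sections}. We call a section \emph{monochrome} if at most one colour occurs in it, and \emph{bicoloured} otherwise.

\section{Non-nilpotent groups}\label{sec3}

\begin{theorem}\label{th:nonnilp}
If $G$ is not nilpotent, then $\Q G$ has no proper almost splitting idempotent.
\end{theorem}

\begin{proof}
Let $e$ be almost splitting and let $Q$ be a non-normal Sylow $q$-subgroup of $G$. Replacing $e$ by $1-e$ if necessary, we may assume that $Q$ has colour $0$. Let $N\ne1$ be the smallest normal subgroup such that $QN/N\unlhd G/N$.

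\emph{Claim:} every matrix character $\chi$ with $N\not\le\ker\chi$ has colour $0$.

The common kernel of the $q$-Brauer constituents of $\chi$ is a normal $q$-subgroup of the image of $\chi$. The image of $Q$ is a non-normal Sylow subgroup there. So some irreducible Brauer constituent $\varphi$ of $\chi$ is non-trivial on $Q$, and then $\varphi(1)>1$. The simple module affording $\varphi$ has a non-zero $Q$-fixed vector. Hence $\varphi$ is a Brauer constituent of an irreducible constituent $\psi$ of $1_Q^G$. As $Q\not\le\ker\psi$, we have $\psi\in\Irr(G,Q)$. Proposition~\ref{prop:brauer} now gives the claim.

It follows that $(1-x)ne=0$ for all $x\in N$ and all nilpotent $n\in\Z G$. By Lemma~\ref{lem:untwist}(b), $e$ is splitting. Suppose that a matrix character $\chi$ has colour $1$, so that $N\le\ker\chi$. For $K=N_G(Q)$ the Frattini argument gives $G=KN$. Thus $\chi_K$ is a matrix character of $K$, and $\chi$ is a constituent of $(\chi_K)^G$. By Proposition~\ref{prop:sections}, all constituents of $(\chi_K)^G$ have colour $1$. By the claim they are trivial on $N$. So $N\le\ker(\chi_K)^G\le K$ and $K=G$, a contradiction.
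\end{proof}

\section{Groups of prime power order}\label{sec4}

Throughout this section $P$ is a $p$-group with a fixed splitting idempotent. In $X_k$ we write $c=b^2$. The non-linear irreducible characters of $X_k$ send $a^2$ to $-1$ and are determined by the scalar to which they send $c$. For the scalar $1$ we get a character $\delta$ with image $D_8$, and for $-1$ a character with image $Q_8$. The others are matrix characters, and we denote by $\mu$ the one for the scalar $\sqrt{-1}$. We will prove:

\begin{theorem}\label{th:pgroups}
If $P$ is bicoloured, then $P\cong X_3$ or $P\cong X_4$, and $\delta$ is the only character of its colour.
\end{theorem}

\subsection{Background on $p$-groups and reduction modulo $p$}
We use the following classical facts \cite[Kapitel III]{Hup}.
\begin{itemize}
\item A $p$-group with only one subgroup of order $p$ is cyclic or generalized quaternion. So a non-linear irreducible character of $P$ is a matrix character unless its image is generalized quaternion. Further, $P$ has a matrix character exactly when it is not a Dedekind group.
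\item (R\'edei) If $P$ is $2$-generated and $|P'|=p$, then one of the following holds: $P\cong Q_8$; or $P=\gen{x,y\mid x^{p^s}=y^{p^t}=1,\ x^y=x^{1+p^{s-1}}}$ with $s\ge2$ and $t\ge1$; or $P$ is not metacyclic and has a non-abelian quotient of order $p^3$, which has exponent $p$ for odd $p$ and is $D_8$ for $p=2$.
\item (Blackburn) $P$ is metacyclic if $P/\Phi(P')[P',P]$ is.
\item (Taussky) A non-abelian $2$-group $P$ with $[P:P']=4$ is dihedral, semidihedral or generalized quaternion.
\end{itemize}

A set $\cX$ of matrix characters \emph{carries} $f\in\F_pP$ if $f$ is the reduction of an element $n\in\Z P$ with $n^2=0$ which lies in the sum of the components of the characters in $\cX$. Two sets are \emph{disjoint} if they involve no common component. Inflation from a quotient preserves what is carried.

A \emph{form} is a homomorphism $P\to\F_p$, regarded as an element of $\F_pP$. If $P$ is non-cyclic and $2$-generated and $g\notin\Phi(P)$, we write $\ell_g$ for a non-zero form vanishing at $g$. It is unique up to a scalar.

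\begin{lemma}\label{lem:carry}\
\begin{itemize}
\item[(a)] No non-zero element is carried by both colours.
\item[(b)] If disjoint sets carry $f$ and $f'$, then their union carries all linear combinations of $f$ and $f'$.
\item[(c)] Let $H$ be a non-normal subgroup. Then $\Irr(P,H)$ carries every function which vanishes on $N_P(H)$ and is constant on each double coset $HgH$. In particular it carries the forms vanishing on $N_P(H)$.
\item[(d)] Every matrix character carries a non-zero form. Hence $P$ is monochrome if one colour carries all forms.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $n_0$ and $n_1$ lie in components of colour $0$ and $1$ respectively and have the same non-zero reduction, then $n=(n_1-n_0)/p\in\Z P$ is nilpotent. But $ne=n_1/p\notin\Z P$.

(b) Elements of different components annihilate each other.

(c) Outside $N_P(H)$, the number of cosets $gH$ in a double coset is divisible by $p$. So the function lifts to an element $n\in\Z P\wt H$ with coefficient sum $0$ on each double coset. Then $n\wh H=n$ and $\wh Hn=0$. Thus $n^2=0$, and $n$ vanishes in every irreducible representation outside $\Irr(P,H)$.

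(d) Write the component as $\operatorname{End}_D(V)$ and choose a subspace $0\ne W\ne V$. Let $L$ consist of the $n\in\Z P$ in this component with $nV\subseteq W$ and $nW=0$. Consider the unimodular pairing on $\Z P$ which sends $(x,y)$ to the coefficient of $1$ in $xy$. The orthogonal complement of $L$ is the subring $R=\{x\in\Z P\mid xW\subseteq W\}$. Both lattices are pure, so their reductions $\bar L$ and $\bar R$ are orthogonal complements in $\F_pP$.

Let $J$ be the radical of $\F_pP$. As $\bar R$ is a proper subalgebra, $\bar R\cap J$ does not span $J/J^2$. So a non-zero functional vanishes on $\bar R+J^2$. A functional vanishing on $1$ and $J^2$ is given by pairing with a form, and this form lies in $\bar L$. The last assertion follows from (a).
\end{proof}

\subsection{Groups with two generators}
The argument depends on whether $D_8$ is a quotient. If it is, we will meet the groups
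\[Y_k=\gen{a,b\mid a^8=1,\ b^{2^{k-1}}=a^4,\ a^b=a^{-1}}\qquad(k\ge2).\]
Here too we put $c=b^2$ and write $\delta$ for the character of degree $2$ of $Y_k/\gen c\cong D_8$. Note that $Y_2\cong Q_{16}$ and $Y_k/\gen{a^4}\cong X_{k-1}$. By Lemma~\ref{lem:carry}(c), in $X_k$ and in $Y_k$ the character $\delta$ carries $\ell_b$ and $\ell_{ab}$. Taking $H=\gen{ac}$ in $X_3$, we see that $\mu$ carries $\ell_a$.

\begin{lemma}\label{lem:alone}
Let $P$ be a $2$-generated $2$-group with an irreducible character $\delta$ whose image is $D_8$. If another matrix character has the colour of $\delta$, then $P$ is monochrome. Otherwise $P\cong X_k$ or $P\cong Y_k$ for some $k$.
\end{lemma}

\begin{proof}
Of the three non-zero forms, $\delta$ carries two. A second character of the same colour carries at least one. By Lemma~\ref{lem:carry}(b) and (d), the first claim follows.

Suppose that $\delta$ is alone in its colour and put $N=\ker\delta$. Let $b\in P$ map to a non-central involution of $P/N$ and let $H=\gen b$. Lemma~\ref{lem:root} gives $\Irr(P,H)=\{\delta\}$. So $N$ fixes a non-zero vector $H-h^gH$ of $\Q[P/H]$, whence $N\le H$ and $N=\gen{b^2}$. Choose two such elements $b,b'$ which generate $P/N$. Then they generate $P$, and $N$ is central. After replacing $b'$ by an odd power we have $b'^2=b^2$. Now $b$ inverts $a=b'b^{-1}$. The element $a^4$ is central and inverted, so $a^8=1$. Thus $P$ is some $X_k$ or $Y_k$.
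\end{proof}

\begin{proposition}\label{prop:dihedral}
Theorem~\ref{th:pgroups} holds if $P$ is a $2$-generated $2$-group with a quotient $D_8$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:alone}, $P$ is some $X_k$ or $Y_k$ and $\delta$ is alone in its colour. The groups $X_1$, $X_2$ and $Y_2$ have only one matrix component, and $X_k$ maps onto $X_5$ for $k\ge5$. So it is enough to show, for $Y_k$ with $k\ge3$ and for $X_5$, that the matrix characters other than $\delta$ carry $\ell_b$ or $\ell_{ab}$.

\emph{The group $Y_3$.} We compute in $\Z Y_3/(1+a^4)$, where $c^2=-1$. Put
\[j=a-a^{-1},\quad s=a+a^{-1},\quad \alpha=(1+c)j+2ca^2,\quad \beta=(1+c)j+2a^2.\]
Using $j^2=-2$ and $ja^2=-s$, one finds $\beta^2=-4(1+c)(1+s)$ and $\alpha^2=c\beta^2$. Since $b$ anticommutes with $\alpha$ and $\beta$, we get $(\alpha+\beta b)^2=0$. So $(1-a^4)(\alpha+\beta b)\in\Z Y_3$ has square zero and lies in the faithful components. Its reduction is $\wt{\Phi(Y_3)}(a+ab)=\ell_b$.

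The remaining groups map onto $X_3$. The element $(1-a^2)(1-c^2)\bigl((1+c)a+b+ab\bigr)$ of $\Z X_3$ has square zero. So $\mu$ carries the function $f_1$ with
\[f_1(a^ic^j)=i,\qquad f_1(a^ic^jb)=1+j.\]
Define $f_2(a^ic^j)=0$ and $f_2(a^ic^jb)=i+j$. Then $f_1+f_2=\ell_{ab}$. It remains to see that $f_2$ is carried by a set disjoint from $\{\delta,\mu\}$. The subgroups $H$ used below have normalizer $\gen{a,c}$.

\emph{The groups $Y_k$, $k\ge4$.} Let $H$ be generated by the involution $a^2c^{2^{k-3}}$. The characters in $\Irr(P,H)$ are non-trivial on $a^4$, and they carry $f_2$ by Lemma~\ref{lem:carry}(c).

\emph{The group $X_5$.} The characters in $\Irr(P,\gen{ac^{-2}})$ send $c^4$ to $-1$, and those in $\Irr(P,\gen{ac^{-4}})$ send $c^8$ to $-1$. We have
\[i+j\equiv\binom{j+2i}{2}+\left(\binom j2+j\right)\pmod 2 .\]
By Lemma~\ref{lem:carry}(c), the first set carries the first summand and the second set carries the second, both regarded as functions supported on $\gen{a,c}b$.
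\end{proof}

\begin{proposition}\label{prop:twogen}
Let $P$ be $2$-generated. If $p=2$, assume that $D_8$ is not a quotient of $P$. Then $P$ is monochrome.
\end{proposition}

\begin{proof}
We use induction on $|P|$, so all proper quotients are monochrome. We may assume that $P$ is neither abelian nor $Q_8$. If $P$ is not metacyclic, then by the results of Blackburn and R\'edei $p$ is odd and $P$ has a non-abelian quotient of order $p^3$ and exponent $p$. The matrix component of this quotient carries all forms, and we are done.

So let $P=\gen{a,b}$ with $a^b=a^r$. Suppose that $p=2$ and $r\equiv3\pmod4$. Then $|\gen a\cap\gen b|\le2$. Hence $P/\gen{a^4,b^2}\cong D_8$, unless $a$ has order $4$ and $a^2\in\gen b$. In that case $P$ has a presentation as in R\'edei's list with $s\ge3$ and $t=1$. We may therefore assume $r\equiv1\pmod p$, and $r\equiv1\pmod4$ if $p=2$.

Put $d=|P'|$ and let $\gen z\le P'$ have order $p$. Then $b^ia^j$ is central if and only if $d$ divides $i$ and $j$. Moreover, for each power $q$ of $p$,
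\[(b^ia^j)^q=b^{iq}a^{jqu},\]
where $u$ is prime to $p$ and depends only on $i$ and $q$.

\emph{Case 1: $\ZZ(P)=\gen{a^d,b^d}$ is cyclic.} One of $a^d,b^d$ is a power of the other. So there is $g=b^ia^j$ with $g^d=1$ and with $i$ or $j$ prime to $p$. The element $h=g^{d/p}$ has order $p$. It is not central, but it is central modulo $\gen z$. Thus $h$ is conjugate to $hz$, and all faithful irreducible characters lie in $\Irr(P,\gen h)$. If $d=p$, there are no other matrix characters.

Let $d>p$. Since $g\notin\Phi(P)$ and $\gen g\cap P'=1$, the subgroup $\gen{g,z}$ is not normal. So $\Irr(P,\gen g)$ contains a character of $P/\gen z$. As $z\notin\gen g$, it also contains a faithful character. Hence $P$ is monochrome.

\emph{Case 2: $\ZZ(P)$ is not cyclic.} Let $\Omega\cong C_p\times C_p$ be the socle of $\ZZ(P)$. Each irreducible character is trivial on a subgroup of order $p$ of $\Omega$. If $d>p$, then $P/\Omega$ is a non-abelian group which is not generalized quaternion, by the congruence on $r$. So it has a matrix character, and all matrix characters of $P$ share its colour.

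Let $d=p$. Then $P=\gen{x,y}$ is as in R\'edei's list with $s,t\ge2$, and $s\ge3$ if $p=2$. Put $z=x^{p^{s-1}}$ and $w=y^{p^{t-1}}$. The matrix characters fall into $p$ disjoint sets $\cX_0,\dots,\cX_{p-1}$, where $\cX_i$ consists of those trivial on $wz^i$. Each set has a single colour. If $h$ is non-central and $wz^i\in\gen h$, then $\Irr(P,\gen h)\subseteq\cX_i$ carries $\ell_h$.

If $t<s$, the elements $h=x^{ip^{s-t}}y$ show that every $\cX_i$ carries $\ell_y$.

If $t>s$, the elements $x^iy^{p^{t-s}}$ show that $\cX_i$ carries $\ell_x$ for $i\ne0$. For $\cX_0$ take $h=xy^{p^{t-s-1}}$. This gives $\ell_x$ if $t\ge s+2$. If $t=s+1$, then $\cX_0$ carries $\ell_{xy}$ and $\ell_y$. It does so on disjoint sets, since $z\in\gen{y^p,(xy)^p}$. So it carries $\ell_x$ as well.

If $t=s$ and $p$ is odd, then $\cX_i$ carries $\ell_{x^iy}$. Two of the $p\ge3$ sets have the same colour, and together they carry all forms.

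Finally let $t=s\ge3$ and $p=2$. For $0\le m\le3$, the set $\Irr(P,\gen{x^my})$ lies in $\cX_0$ if $m$ is even and in $\cX_1$ if $m$ is odd. By Lemma~\ref{lem:carry}(c) it carries the characteristic function of $\{x^iy^j\mid i-mj\equiv\epsilon\bmod4\}$ for $\epsilon=1,3$. The sets for $m$ and $m+2$ are disjoint, because a common character would be trivial on $x^4$ and hence on $z$. The sum of the functions for $(m,1)$ and $(m+2,3)$ is the characteristic function of $x\Phi(P)$. So both $\cX_0$ and $\cX_1$ carry this function.

In all four cases Lemma~\ref{lem:carry} shows that $P$ is monochrome.
\end{proof}

\subsection{Groups with more generators}
We will repeatedly use that a group is not the union of two proper subgroups.

\begin{lemma}\label{lem:plane}
Let $P$ be a $2$-group with $[P:\Phi(P)]=8$. Suppose that a quotient $\bar P$ is $D_8\times C_2$, or needs three generators and has a cyclic center of index $4$. Then the non-linear characters of $\bar P$ have one colour. They carry the plane of all forms vanishing on the preimage of $\ZZ(\bar P)$.
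\end{lemma}

\begin{proof}
The two non-linear characters of $D_8\times C_2$ have the same restriction to $D_8$. Each carries two of the three non-zero forms in the plane, and Lemma~\ref{lem:carry}(b) applies. In the second case all squares are squares of central elements. So each non-trivial coset of the center contains an involution $h$. The set $\Irr(\bar P,\gen h)$ consists of all non-linear characters, and Lemma~\ref{lem:carry}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pgroups}]
By Propositions~\ref{prop:dihedral} and~\ref{prop:twogen}, it suffices to show that a bicoloured $P$ is $2$-generated. Let $P$ be a counterexample of minimal order.

Suppose that $p$ is odd, and take matrix characters $\chi_0,\chi_1$ of different colours. Choose $x$ non-central in both images, and then $y$ not commuting with $x$ in either image. Then $\gen{x,y}$ is bicoloured, contrary to Proposition~\ref{prop:twogen}. So $p=2$.

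\smallskip
\emph{Step 1: all proper sections of $P$ are monochrome.} Otherwise a maximal subgroup, or a quotient by a central involution, is bicoloured. By minimality it is $X_k$ with $k\in\{3,4\}$. Call the colour of $\delta$ red and that of $\mu$ blue.

If $X_k$ is such a quotient, then $P=X_k\times C_2$, as $P$ needs three generators. By Lemma~\ref{lem:plane}, red carries the inflation of $\ell_a$. So does $\mu$, a contradiction.

So let $X_k$ be a maximal subgroup. Its subgroups $\gen c=\ker\delta$ and $\gen{a^2}$ are characteristic. If $k=4$, then $P/\gen{c^4}$ is bicoloured, which has just been excluded. Thus $k=3$ and $\Phi(P)=\gen{a^2,c}$. The group $P/\gen c$ has order $16$, needs three generators and contains $D_8$. So it is $D_8\times C_2$ or the central product $D_8\circ C_4$. Choose $t\notin X_3$ central modulo $\gen c$. By Lemma~\ref{lem:plane}, red carries the plane $U$ of forms vanishing at $t$.

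The subgroup $\gen{ac}$ is blue. If $t$ normalized it, blue would carry the non-zero form vanishing at $a$ and $t$. Hence $(ac)^t\ne ac$. Now $a^t\in a\gen c$ has square $a^2$, so $a^t\in\{a,ac^2\}$. Also $b^t=bc^j$ for some $j$, and $c^t=c^{1+2j}$.
\begin{itemize}
\item If $j$ is even, then $a^t=ac^2$. In this case $\bar P=P/\gen{a^2}$ has a cyclic center of index $4$, generated by $b$ or $ab$.
\item If $j$ is odd, then $c^t=c^{-1}$ and $a^t=a$. In this case $t^2\in\gen{a^2,c^2}$ and $\bar P=P/\gen{a^2,c^2}\cong C_2\times D_8$.
\end{itemize}
In either case $t$ is not central in $\bar P$, and the non-linear characters of $\bar P$ are non-trivial on $c$. They carry a plane $U'\ne U$. As $U\cap U'\ne0$, they are red. So red carries $U+U'$, which is the space of all forms. This contradicts Lemma~\ref{lem:carry}(d).

\smallskip
\emph{Step 2: one colour occurs only on faithful characters.} Otherwise $P$ has proper quotients $P_0$ and $P_1$, of colours $0$ and $1$, which are not Dedekind while all their proper quotients are. Each $P_i$ has a faithful matrix character. So it has a cyclic center and a non-central involution.

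We claim that $|P_i'|=2$. Let $z$ be the central involution of $P_i$. If the claim fails, then $P_i/\gen z\cong Q_8\times E$ with $E$ elementary abelian. Let $x,y$ lift generators of $Q_8$. As $x^2\in y^2\gen z$ and the lifts of $E$ are central modulo $\gen z$, the element $x^2$ is central. Then $[x,y]\in x^2\gen z$ is central and $[x,y]^2=[x^2,y]=1$. So there is a second central involution, which is impossible.

Let $h_i\in P$ map to a non-central involution of $P_i$. Choose $x\in P$ which, for both $i$, does not commute with $h_i$ in $P_i$. Then $\gen{h_0,h_1,x}$ is bicoloured and so equals $P$. Since $P_i/\ZZ(P_i)$ is elementary abelian of even rank, it has order $4$. If both $P_i$ needed three generators, the two planes from Lemma~\ref{lem:plane} would meet. So we may assume that $P_0$ is $2$-generated. It is then generated by any two non-commuting elements.

There is $x\in P$ which is non-central in both $P_i$ and whose image in $P_1$ lies in no subgroup $Q_8$. Indeed, if $P_1$ is $2$-generated, it has no such subgroup. Otherwise $P_1$ is generated by its non-central elements of order different from $4$, and one of their preimages is non-central in $P_0$. Choose $y$ not commuting with $x$ in either $P_i$. Both images of $\gen{x,y}$ are non-Dedekind. So $\gen{x,y}$ is bicoloured, contrary to Step 1.

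\smallskip
\emph{Step 3: the contradiction.} Call the colour from Step 2 blue and the other one red. The center of $P$ is cyclic, with involution $z$ say, and there is a non-central involution $h$. All faithful irreducible characters lie in $\Irr(P,\gen h)$. So a matrix character is red exactly when it is trivial on $z$. The same then holds in every subgroup containing $z$. Moreover,
\begin{equation}\label{eq:star}
z\notin\gen g\quad\Longrightarrow\quad\gen{g,z}\unlhd P,
\end{equation}
since otherwise $\Irr(P,\gen g)$ would contain both a faithful character and a character of $P/\gen z$. In particular $M=C_P(h)$ has index $2$, and blue carries the form with kernel $M$.

As red occurs, some $\gen{x,z}$ is not normal. By \eqref{eq:star}, $z\in\gen x$. Choose $y\notin M$ not normalizing $\gen x$, and put $S=\gen{x,y}$. The group $S\gen h$ is bicoloured, so it equals $P$. As $S\ne P$, we get $P/\gen z\cong S/\gen z\times C_2$.

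By Step 1 the matrix characters of $S$ are all red. The character of $S$ induced from the non-trivial character of $\gen z$ is faithful, so it has a non-linear constituent $\psi$. For each linear character $\lambda$ of $S/\gen z$, the character $\lambda\psi$ is not a matrix character. So it has generalized quaternion image, degree $2$ and trivial determinant. From $\det(\lambda\psi)=\lambda^2\det\psi$ we obtain $\lambda^2=1$. By Taussky's theorem the non-Dedekind group $S/\gen z$ maps onto $D_8$. Hence $P/\gen z$ maps onto $D_8\times C_2$, and by Lemma~\ref{lem:plane} red carries all forms vanishing at $h$. One of these has kernel $M$, contrary to Lemma~\ref{lem:carry}(a).
\end{proof}

\section{Nilpotent groups and the proof of Theorem~\ref{thA}}\label{sec5}

We first show that a bicoloured nilpotent group is on the list in Theorem~\ref{thA}, and then that the groups on the list do decompose.

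\subsection{The remaining nilpotent groups}

\begin{theorem}\label{th:nilp}
Let $G$ be nilpotent and let $e$ be a proper splitting idempotent. Then $G$ and $e$ are as described in Theorem~\ref{thA}.
\end{theorem}

\begin{proof}
Suppose that $G=P\times R$, where $P$ is a non-abelian Sylow $p$-subgroup and $p$ is odd. By Theorem~\ref{th:pgroups}, all characters $\psi\times\theta$ with $\psi$ non-linear have the same colour. For any other matrix character $\psi\times\theta$, the factor $\theta$ is non-linear. It is then a non-linear $p$-Brauer constituent of each $\psi'\times\theta$. By Proposition~\ref{prop:brauer}, $G$ is monochrome.

Thus $G=K\times A$, where $K$ is a $2$-group and $A$ is abelian of odd order. Fix a linear character $\lambda_0$ of $A$ of maximal order, and call $\chi\in\Irr(K)$ \emph{visible} if $\chi\times\lambda_0$ is a matrix character. The component of $\chi\times\lambda$ arises from that of $\chi$ by extending scalars to $\Q(\lambda)$. So if $\chi\times\lambda$ is a matrix character, it stays one when we replace the primary parts of $\lambda$ by those of $\lambda_0$, one at a time. By Proposition~\ref{prop:brauer} the colour does not change in the process. The colour therefore depends only on $\chi$.

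Let $\cO=\Z_2[\lambda_0]$ be the unramified ring generated by the values of $\lambda_0$, and let $\F$ be its residue field. The order of $2$ modulo $|A|$ is even exactly when $\F\supseteq\F_4$. Recall that the algebra $(-1,-1)$ splits over a totally complex number field if and only if all local degrees at $2$ are even \cite{FGS}. So the visible characters are:
\begin{itemize}
\item the matrix characters of $K$;
\item those with generalized quaternion image of order at least $16$, if $A\ne1$;
\item those with image $Q_8$, if $\F\supseteq\F_4$.
\end{itemize}
The ring $\cO K$ is a direct factor of $\Z_2G$. By Lemma~\ref{lem:local}, parts (a) and (b) of Lemma~\ref{lem:carry} remain true for visible characters, square-zero elements of $\cO K$ and reductions in $\F K$. We now allow forms to take values in $\F$. The same applies to all sections of $K$.

\smallskip
\emph{Claim 1: a visible $\chi$ with generalized quaternion image of order at least $16$ has the colour of a matrix character of $K$.}

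By Proposition~\ref{prop:sections} we may assume that $K=Y_2$ and that $\chi$ is faithful. In $\Z_2Y_2/(1+a^4)$ put $j=a-a^{-1}$ and $s=a+a^{-1}$, so that $s^2=2$ and $js=2a^2$. By Hensel's lemma there is $y\in s\Z_2[s]$ with $y^2+(1+s)y+2+s=0$. The element $\beta=1+s+y+ya^2$ satisfies
\[\beta\beta^b=(1+s+y)^2+y^2=-1.\]
Hence $j(1+\beta b)$ has square zero. It is congruent to $j(1+b)$ modulo $2$. Multiplying by $1-a^4$, we see that $\chi$ carries $\ell_b$. So does $\delta$, and the claim follows.

\smallskip
If $\F\not\supseteq\F_4$, then $K$ itself is bicoloured by Claim 1, and Theorem~\ref{th:pgroups} gives case (ii). So let $\omega\in\cO$ be a primitive third root of unity. For generators $x,y$ of $Q_8$, the element $(1-x^2)(x+\omega y+\omega^2xy)$ has square zero. Its reduction is a form $\ell_\omega$. Thus a character with image $Q_8$ carries two forms $\ell_\omega$ and $\ell_{\omega^2}$. These are linearly independent, and neither is a multiple of a form with values in $\F_2$.

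\smallskip
\emph{Claim 2: the matrix characters of $K$ all have the same colour.}

Otherwise $K$ is $X_3$ or $X_4$, and $\delta$ and $\mu$ have different colours. The character with image $Q_8$ shares its colour with one of them. That colour then carries all forms, a contradiction.

\smallskip
If $K$ is Dedekind, then $K\cong Q_8\times E$ with $E$ elementary abelian. All its non-linear characters have the same restriction to $Q_8$, so $G$ is monochrome. Hence $K$ has matrix characters. Call their colour red. By Claim 1, some character $\chi$ with image $Q_8$ has the other colour, blue. Put $N=\ker\chi$.

There are $x,y$ generating $K$ modulo $N$ such that $S=\gen{x,y}$ is not $Q_8$. Indeed, otherwise $(xt)^2=y^2=x^2$ for all such pairs and all $t\in N$. Then $x$, $y$ and $xy$ all invert $N$. So $N$ is central and elementary abelian, and $K$ is Dedekind.

The only $2$-generated group of order $16$ which maps onto $Q_8$ is $X_2$. So $S$ maps onto $X_2$ and has a red character $\delta$ with image $D_8$. If $S$ had a second matrix component, red would carry all forms on $S$, including $\ell_\omega$. By Lemma~\ref{lem:alone}, $S$ is therefore a group $X_k$ or $Y_k$ with only one matrix component. As it maps onto $Q_8$, we have $S\cong X_2$.

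Suppose that $S\ne K$. Passing to a subgroup, we may assume that $[K:S]=2$. Then $K/(S\cap N)\cong Q_8\times C_2$, so $K$ needs three generators. Both non-linear characters of this quotient are blue. Together they carry all forms vanishing on $N$. On the other hand, $K/\ker\delta$ is $D_8\times C_2$ or $D_8\circ C_4$. By Lemma~\ref{lem:plane}, red also carries a plane of $\F_2$-valued forms. The two planes meet, a contradiction. Hence $K\cong X_2$, and we are in case (i).
\end{proof}

\subsection{The exceptional groups}

\begin{proposition}\label{prop:exceptions}
Let $G=X_k\times A$ be as in Theorem~\ref{thA}(3). Then $e=\frac12(1-a^2)\wh{\gen c}$ is a proper splitting idempotent.
\end{proposition}

\begin{proof}
The list of visible characters shows that $e$ is proper. Let $n\in\Z G$ be nilpotent. Only the prime $2$ occurs in the denominators of $e$, and $\Z_2G$ is a product of rings $\cO X_k$ with $\cO$ unramified. In such a factor $n$ is zero under all linear characters of $X_k$. In each of the other irreducible representations it has trace and determinant $0$. Hence
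\[n=(1-a^2)(\alpha a+\beta b+\gamma ab),\qquad \alpha^2=c(\beta^2+\gamma^2),\]
with $v=(\alpha,\beta,\gamma)\in(\cO\gen c)^3$. For a root of unity $\xi$, call a vector \emph{isotropic at $\xi$} if it satisfies this equation with $c=\xi$. We must show that $v(1)\equiv0\pmod{2^{k-1}}$.

A vector over $\cO$ which is isotropic at $\pm1$ has $\alpha\equiv\beta+\gamma\pmod2$, and so $\alpha^2\equiv(\beta+\gamma)^2\pmod4$. This gives, modulo $2$,
\begin{equation}\label{eq:iso}
\beta\gamma\equiv0\ \text{ at }1,\qquad \beta^2+\beta\gamma+\gamma^2\equiv0\ \text{ at }-1 .
\end{equation}
If $k=2$, then $v(1)\equiv v(-1)\pmod2$. So $v(1)\equiv0\pmod 2$ by \eqref{eq:iso}, as required.

The case $k=3$ follows from the case $k=4$ by Proposition~\ref{prop:sections}(a). Let $k=4$. The components in which $c=-1$ are division algebras, by the assumption on $A$. So $v(-1)=0$ and $v=(1+c)v'$. Suppose that $v(1)\not\equiv0\pmod8$. After multiplying $v$ by a power of $2$ we have $v'(1)=2u$, where $u=(u_1,u_2,u_3)\not\equiv0\pmod2$. By \eqref{eq:iso}, $u_1$ and $u_2+u_3$ have the same residue $\lambda\ne0$. Write
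\[v'=(1+c^2)u+(1-c)w,\qquad w=(w_1,w_2,w_3)\in\cO[c]^3.\]

Let $\xi$ be a primitive eighth root of unity and put $\pi=1-\xi$. Then $\cO[\xi]/2=\F[\pi]/\pi^4$, where $\F$ is the residue field. Squares in this ring involve only even powers of $\pi$. An integral vector isotropic at $\xi$ satisfies $\alpha^2\equiv(1+\pi)(\beta+\gamma)^2\pmod2$. Hence it satisfies $\alpha\equiv\beta+\gamma\equiv0\pmod{\pi^2}$. Apply this to $v'(\xi)/\pi$, which is congruent to $w(\xi)+\pi u$ modulo $\pi^2$. We get
\[w_1\equiv w_2+w_3\equiv\lambda(1+c)\quad\text{in }\F[c]/(1+c)^2.\]

Now evaluate at $c=i=\sqrt{-1}$. The vector $w(i)$ is isotropic at $i$. We have $w_1(i)=(1+i)s$ and $w_2(i)+w_3(i)=(1+i)t$, where $s$ and $t$ are units with residue $\lambda$. The equation becomes
\[s^2=it^2-w_2(i)w_3(i).\]
Reducing modulo $1+i$ shows that $1+i$ divides one of $w_2(i),w_3(i)$, and hence both. So $s^2\equiv it^2\pmod2$. But $s^2\equiv t^2\pmod2$, and $i\not\equiv1\pmod2$. This contradiction finishes the proof.
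\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Assume (1). By Proposition~\ref{prop:factor} there is a proper almost splitting idempotent. By Theorem~\ref{th:nonnilp}, $G$ is nilpotent, and Lemma~\ref{lem:untwist}(c) gives (2).

Assume (2). Then $\U^+(G)$ is the direct product of the group generated by the units $1+ne$ and the group generated by the units $1+n(1-e)$. Both are infinite, so (1) holds. Theorems~\ref{th:nonnilp} and~\ref{th:nilp} give (3) and the description of $e$.

Finally, (3) implies (2) by Proposition~\ref{prop:exceptions}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The groups in Theorem~\ref{thA}(3) have $\ZZ(G)\cap G'\ne1$. So in any direct decomposition of $\U^+(G)$ one factor is finite. It is trivial by Proposition~\ref{prop:factor}.
\end{proof}

\subsection{Concluding remarks on the Jordan decomposition}

\begin{proof}[Proof of Corollary~\ref{corC}]
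Suppose that $G$ has ND and at least two matrix components. Then every central idempotent is splitting. By Theorem~\ref{thA} only one division of the matrix components into two parts can occur, so there are exactly two of them. Among the groups in Theorem~\ref{thA}(3) this is the case only for $X_3$. Conversely, $X_3$ has ND by Proposition~\ref{prop:exceptions}.

The group $C_{17}\rtimes C_8$ has more than one matrix component \cite[Section 5.3]{JM}. So it does not have ND, and by \cite{HPW} it does not have the Multiplicative Jordan Decomposition.
\end{proof}

This group is singled out as an open case in \cite[Section 4.1]{HP}. The same argument applies to all groups $C_p\rtimes C_{2^k}$ with action by inversion, $k\ge3$ and $p\equiv1\pmod8$. According to \cite[Section 5.3]{JM}, these were the only undecided groups with more than one matrix component. The undecided groups with one matrix component have ND, so our results say nothing about them.

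Theorem~\ref{thA} does not exclude finite direct factors. By Proposition~\ref{prop:factor} they would be subgroups of $\ZZ(G)\cap G'$.

\begin{question}
Can a non-trivial subgroup of $\ZZ(G)\cap G'$ be a direct factor of $\U^+(G)$?
\end{question}

\end{document}
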